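\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathbb{A}}
\newcommand\F{\mathbb{F}}
\newcommand\eps{\varepsilon}
\newcommand\mc{\mathcal}
\newcommand\mf{\mathfrak}
\newcommand\mm{\mathsf m}
\newcommand\MM{\mathsf M}
\newcommand{\bp}{\mathbf B_+}
\newcommand{\oklim}{\Delta^{\lim}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\divi}{div}

\begin{document}

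\title[Augmented base loci via Okounkov bodies]{Augmented base loci via Okounkov bodies in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a smooth complex projective variety, the shape of an Okounkov body near the origin decides whether a point lies in the augmented base locus of a divisor. We prove this criterion in positive characteristic, at every smooth point of a normal projective variety, for admissible flags and for arbitrary infinitesimal flags. We then show that it does not extend to singular points. In every positive characteristic we construct a big divisor on a normal projective variety, and a point of its augmented base locus, over which all infinitesimal Okounkov bodies agree near the origin with those of an ample divisor. In this example the moving Seshadri constant and the restricted volume are discontinuous.
\end{abstract}

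\maketitle
\tableofcontents

\section{Introduction}

The Okounkov body $\Delta_\nu(D)\subseteq\R^n$ of a big divisor $D$ on a projective variety $X$ of dimension $n$ records the values of a valuation $\nu$ on the sections of the multiples of $D$ (\cite{LM}, \cite{KK}). If $\nu$ is centered at a point $x$, then the part of the body near the origin should reflect the positivity of $D$ at $x$. The body always lies in the closed cone $C_\nu$ spanned by $\nu(\mc O_{X,x}\setminus\{0\})$. We call it \emph{full at the origin} if it contains a neighborhood of the origin in $C_\nu$. For an admissible flag on $X$ the cone is $\R^n_{\geq0}$.

Choi, Hyun, Park and Won proved that, for a pseudoeffective divisor $D$ on a smooth complex projective variety and an admissible flag centered at $x$, the limiting body $\oklim_\nu(D)$ is full at the origin if and only if $x$ is outside the augmented base locus $\bp(D)$ (\cite[Theorem C]{CHPW}). In this paper we ask whether the criterion holds on all normal varieties and in all characteristics. A singular point need not carry an admissible flag, so we also use \emph{infinitesimal flags over $x$}. These are the admissible flags on birational models of $X$ whose divisor is contracted to $x$.

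Our first result removes the hypothesis on the characteristic.

\begin{theoremalpha}[=Theorem \ref{smooththm}]\label{main1}
Let $D$ be a pseudoeffective divisor on a normal projective variety $X$ over an algebraically closed field of characteristic $p>0$, and let $x$ be a smooth point. The following are equivalent.
\begin{enumerate}
\item[$(1)$] $x\notin\bp(D)$.
\item[$(2)$] $\oklim_\nu(D)$ is full at the origin for every admissible flag centered at $x$ and every infinitesimal flag over $x$.
\item[$(3)$] $\oklim_\nu(D)$ is full at the origin for one such flag.
\end{enumerate}
\end{theoremalpha}

Our main result is that the smoothness of $x$ cannot be removed.

\begin{theoremalpha}[=Theorem \ref{singthm}]\label{main2}
Let $\Bbbk\neq\overline{\F}_p$ be an algebraically closed field of characteristic $p>0$. There are a normal projective variety $X$ over $\Bbbk$, a big Cartier divisor $D$ on $X$ and a point $x\in\bp(D)$ such that $\Delta_\nu(D)$ is full at the origin for every infinitesimal flag over $x$.
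\end{theoremalpha}

Thus, near the origin, none of these bodies distinguishes $D$ from an ample divisor. The same example shows that the continuity theorems of Ein, Lazarsfeld, Musta\c t\u a, Nakamaye and Popa (\cite[Theorems 5.7 and 6.2]{ELMNP}) fail on normal varieties.

\begin{corollaryalpha}[=Corollary \ref{singcor}]\label{maincor}
In the example of Theorem \ref{main2}, let $H$ be ample and let $V$ be an irreducible component of $\bp(D)$ through $x$. Then $\eps(||D||;x)=0$, while for all rational $t>0$
$$
\eps(||D+tH||;x)\geq\tfrac12\qquad\text{and}\qquad\vol_{X|V}(D+tH)\geq2^{-\dim V}.
$$
\end{corollaryalpha}

On smooth complex varieties, K\"uronya and Lozovanu proved the criterion for flags whose divisor is ample (\cite{KL1}) and for linear flags in the exceptional divisor of the blow-up of $x$ (\cite{KL2}). Park and Shin \cite{PS} treated nef divisors in every characteristic. For arbitrary divisors they assume characteristic zero, because they use \cite[Theorem 6.2]{ELMNP}. Several neighboring statements do hold on all normal varieties in every characteristic. The locus $\bp(D)$ is the union of the subvarieties of restricted volume zero (\cite{BCL}), and the envelope property holds by the recent work of Wu \cite{Wu} and Fang, Han and Xia \cite{FHX}. Theorem \ref{main2} shows that the Okounkov body criterion behaves differently.

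Both proofs produce nef divisors by gluing piecewise linear functions on the space of valuations. This language is that of Boucksom and Jonsson \cite{BJ}, and the gluing in Theorem \ref{main1} is modeled on that of Collins and Tosatti \cite{CT}. Frobenius roots replace multiplier ideals, as in \cite{Mu}.

For Theorem \ref{main2} we first construct a sequence of polynomials on $\A^4$, in the manner of key polynomials (\cite{FJ}). It would give a counterexample if a divisor could impose infinitely many conditions at infinity. We then generate these conditions by a single recursion, using a counter machine (\cite{Mi}), and build the recursion into the singularities of $X$ by means of forcing algebras (\cite{Ho}). The Frobenius map keeps the errors in the recursion small. The maximum principle on a chain of discs, an idea familiar from \cite{BS}, shows that $x\in\bp(D)$. The dimension of the example is very large. We do not know whether the criterion holds at singular points in characteristic zero.

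Section \ref{prelimsec} fixes notation and proves the gluing lemma. Theorem \ref{main1} is proved in Section \ref{smoothsec}. The polynomials, the variety and an auxiliary nef divisor are constructed in Sections \ref{polysec}, \ref{varsec} and \ref{nefsec}. Section \ref{singsec} contains the proofs of Theorem \ref{main2} and Corollary \ref{maincor}.

\section{Preliminaries}\label{prelimsec}

We work over an algebraically closed field $\Bbbk$ of characteristic $p>0$. In this section $X$ is a normal projective variety of dimension $n$. A \emph{divisor} is an $\R$-linear combination of Cartier divisors. When we study a divisor at a point, or along a subvariety, we move these Cartier divisors so that they do not contain it.

\subsection{Base loci and restricted volumes}
Let $H(D)$ be the vector space of rational functions $F$ with $\divi F+D\geq0$. The \emph{augmented base locus} $\bp(D)$ is the stable base locus $\SB(D-A)$, where $A$ is any sufficiently small ample divisor such that $D-A$ is a $\Q$-divisor. It has no isolated points. For a subvariety $V$ of dimension $d$ we put
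$$
\vol_{X|V}(D):=\limsup_{r\to\infty}\frac{\dim H(rD)|_V}{r^d/d!}.
$$
This is a limit if $H(rD)|_V\neq0$ for all large $r$ (\cite{KK}).

We say that $D$ \emph{separates jets at rate $\lambda\in\Q_{>0}$} at $x$ if $H(mD)\to\mc O_{X,x}/\mf m_x^{\lambda m}$ is onto for all large and divisible $m$. This implies $\vol_{X|V}(D)\geq\lambda^d$ for every $V$ through $x$. The \emph{moving Seshadri constant} $\eps(||D||;x)$ is the supremum of these rates if $x\notin\bp(D)$, and is zero otherwise. See \cite{ELMNP} and \cite{PS} for these notions.

\subsection{Okounkov bodies}
We use two kinds of valuations $\nu:\Bbbk(X)^*\to\Z^n$ centered at $x$.

Suppose that $x$ is smooth. Choose local coordinates at $x$ and a total group order on $\Z^n$ in which the basis vectors are positive. The least exponent in the Taylor series defines a \emph{monomial valuation}, and $C_\nu=\R^n_{\geq0}$. The lexicographic order gives the valuations of the admissible flags centered at $x$.

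For any $x$, let $Y_\bullet$ be an admissible flag at a smooth point of a normal projective birational model over $X$, with $Y_1$ contracted to $x$. We call its valuation \emph{infinitesimal}. Its first component is $\nu_1=\ord_{Y_1}$.

For big $D$, the body $\Delta_\nu(D)$ is the closure of $\{\nu(F)/r\mid 0\neq F\in H(rD)\}$. For pseudoeffective $D$ and ample $A$ we put $\oklim_\nu(D):=\bigcap_{t>0}\Delta_\nu(D+tA)$. The two agree when $D$ is big (\cite{LM}).

\begin{lemma}\label{jets}
If $D$ separates jets at rate $\lambda$ at $x$ and $\nu$ is infinitesimal, then $\Delta_\nu(D)\supseteq C_\nu\cap\{\alpha_1\leq\lambda\}$.
\end{lemma}

\begin{proof}
Let $0\neq F\in\mc O_{X,x}$ and $t\in\Q_{>0}$ satisfy $t\nu_1(F)<\lambda$. For suitable $m$, some element of $H(mD)$ is congruent to $F^{tm}$ modulo $\mf m_x^{\lambda m}$, and so has the same value as $F^{tm}$. Hence $t\nu(F)\in\Delta_\nu(D)$. These points are dense in the truncated cone.
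\end{proof}

\subsection{Piecewise linear functions}
Let $\mc V$ be the set of real valuations of $\Bbbk(X)$ trivial on $\Bbbk$. For $F\in\Bbbk(X)^*$ we write $\log|F|$ for the function $v\mapsto-v(F)$ on $\mc V$. For a tuple or a finite dimensional space of functions, $\|\cdot\|$ is the maximum of the absolute values, and $\log^+:=\max(\log,0)$.

A function on $\mc V$ is \emph{linear} if it is a rational multiple of some $\log|F|$. It is \emph{convex} if it is a maximum of finitely many linear functions, and \emph{piecewise linear} (PL) if it is a difference of convex functions. For a PL function $\psi$ there is a $\Q$-divisor $D_\psi$, on a normal projective model of $X$, with $v(D_\psi)=\psi(v)$ for all $v$. We have $F\in H(mD_\psi)$ if and only if $\log|F|\leq m\psi$.

A \emph{patch} is a PL function $\psi_\alpha$ together with a domain $\{\chi_\alpha\geq0\}$, where $\chi_\alpha$ is PL. Given finitely many patches whose domains cover $\mc V$, their \emph{envelope} is
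$$
U(v):=\max\{\psi_\alpha(v)\mid\chi_\alpha(v)\geq0\}.
$$
A \emph{neighborhood} of $v$ is either $\mc V$ or a set $\{\chi>0\}$ containing $v$, with $\chi$ PL. We say that $U$ is \emph{supported at $v$} if some convex function equals $U$ at $v$ and is at most $U$ on a neighborhood of $v$.

\begin{lemma}\label{glue}
Suppose that the envelope $U$ is supported at every point, with finitely many convex functions and neighborhoods in all. Then
$$
U=\max_\alpha\big(\psi_\alpha+C\min(\chi_\alpha,0)\big)\quad\text{for all integers }C\gg0,
$$
and $D_U$ is nef.
\end{lemma}

\begin{proof}
All the data factor through a map $(\log|F_1|,\ldots,\log|F_r|):\mc V\to\R^r$. Its image is the support of a rational fan (\cite{BG}). Refine the fan so that the $\psi_\alpha$ and $\chi_\alpha$ are linear on each cone, and the $\chi_\alpha$ and $\psi_\alpha-\psi_\beta$ have constant sign on each relative interior. On the fan, $U$ is upper semicontinuous by definition and lower semicontinuous by hypothesis. It equals one $\psi_\alpha$ on each relative interior, so it is linear on each cone. For large $C$ we have $\psi_\alpha+C\min(\chi_\alpha,0)\leq U$ on every ray, and hence everywhere. This proves the formula.

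Take a curve on a model carrying $D_U$, and let $v$ be centered at its generic point. There is a linear $\psi$ such that $U-\psi$ vanishes at $v$ and is nonnegative on a neighborhood of $v$. On a higher model, let $E_+$ and $E_-$ be the divisors of the positive and negative parts of $U-\psi$, and let $Z$ be the closure of the center of $v$. Then $Z\not\subseteq E_+$.

We claim that $Z\cap E_-=\emptyset$. If the neighborhood is $\mc V$, then $E_-=0$. If it is $\{\chi>0\}$, then $Z$ lies in the support of $D_{\max(\chi,0)}$, and no valuation is positive on both this divisor and $E_-$. This proves the claim. So $D_U\equiv E_+-E_-$ has nonnegative degree on a general curve in $Z$ that dominates the given curve.
\end{proof}

The finiteness assumption will be evident each time we apply the lemma.

\section{Augmented base loci at smooth points}\label{smoothsec}

The goal of this section is Theorem \ref{main1}. Let $A$ be an effective very ample divisor such that $X^\circ:=X\setminus A$ is smooth and has \'etale coordinates $z_1,\ldots,z_n$. Put $\MM:=\log\|H(A)\|$, so that $D_\MM=A$. For a power $Q$ of $p$, each $F\in\mc O(X^\circ)$ has a unique expansion
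$$
F=\sum_{0\leq\alpha_i<Q}z^\alpha F_\alpha^Q,\qquad F_\alpha\in\mc O(X^\circ).
$$
We call the $F_\alpha$ the \emph{roots} of $F$.

\begin{lemma}\label{roots}
There is an integer $C_0>0$ with the following property. If $E$ is a divisor supported on $A$ and $F\in H(Q(E+2A))$, then the roots of $F$ lie in $H(E+C_0A)$, and $\log|F|\leq Q(\max_\alpha\log|F_\alpha|+C_0\MM)$.
\end{lemma}

\begin{proof}
The form $F_\alpha\,dz$ is the image of $\prod z_i^{Q-1-\alpha_i}F\,dz$ under the iterated Cartier operator. Along a prime divisor, this operator takes a form of order $o$ to a form of order at least $\lfloor o/Q\rfloor$. Apply this to the components of $A$. The last inequality follows from the expansion.
\end{proof}

If $F\in H(r(D+A/m))$ and $D$ is supported on $A$, then the lemma applies to $F^{\lfloor Qm/r\rfloor}$, with $E=mD$, for all large $Q$.

\begin{theorem}\label{restvol}
Let $V$ be an irreducible component of $\bp(D)$ that meets the smooth locus of $X$, and let $A$ be ample. Then $\lim_{t\to0+}\vol_{X|V}(D+tA)=0$.
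\end{theorem}

\begin{proof}
The case $V=X$ is the continuity of the volume, so let $0<d=\dim V<n$. The assertion does not depend on $A$. Choose $A\not\supseteq V$ as above, containing the Cartier divisors that make up $D$ and the other components of $\bp(D)$, and such that $V\cap X^\circ=\{z_{d+1}=\cdots=z_n=0\}$. Put $\omega(t):=\vol_{X|V}(D+tA)$, and suppose that $\omega_0:=\lim_{t\to0+}\omega(t)>0$.

Let $g(v):=v(D)$, and let $\delta\leq0$ be the PL function $v\mapsto-v(\mc I_V)$. Put
$$
\phi_m:=\tfrac1m\log\|H(mD+C_0A)\|\leq g+\tfrac{C_0}{m}\MM.
$$
For some $N$, the space $H(ND-A)$ has no common zero in $X^\circ\setminus V$. By the Nullstellensatz, $\psi:=\log\|H(ND-A)\|$ satisfies
\begin{equation}\label{kahler}
N'(\delta-\MM)\leq\psi\leq Ng-\MM
\end{equation}
for some integer $N'$. For large $m$ it also follows that $\phi_m$ vanishes at the valuations centered in $X^\circ\setminus V$. Below, $C$ denotes constants that depend only on the data chosen so far.

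\emph{Step 1: an upper bound for all sections.}
Fix an integer $\mu\geq4$, to be specified in Step 3. Choose $m_0$ with
\begin{equation}\label{m0}
(d+1)\big(\omega(2C_0/m_0)-\omega_0\big)<\omega_0\mu^{-d},
\end{equation}
and put $\phi:=\phi_{m_0}+C_0\MM/m_0\leq C\MM$. Letting $Q\to\infty$ in Lemma \ref{roots}, we get
\begin{equation}\label{major}
\log|F|\leq r\phi\quad\text{for all }F\in H(r(D+A/m_0)).
\end{equation}
In particular $H(m_0D+C_0A)$ does not vanish on $V$. Let $Y$ be the normalized blow-up of its base ideal, $\widetilde V$ the strict transform of $V$, and $P:=D_\phi$. The divisor $m_0P$ is generated by $H(m_0D+C_0A)\cdot H(C_0A)$, which maps $V$ birationally. Together with \eqref{major}, this gives
$$
\omega_0\leq P^d\cdot\widetilde V\leq\omega(2C_0/m_0).
$$
Choose $s_0,\ldots,s_d\in H(m_0P)$ with no common zero on $\widetilde V$ as sections of $m_0P$.

We have $P^{d-1}\cdot A\cdot\widetilde V\leq C$. By Siu's inequality (\cite[Theorem 2.2.15]{La}), $(P-c_0A)|_{\widetilde V}$ is big for a rational $c_0>0$ independent of $\mu$ and $m_0$. Take a nonzero section of some multiple $r_0(P-c_0A)|_{\widetilde V}$. It is a regular function on $V\cap X^\circ$, and we extend it to $\sigma\in\mc O(X^\circ)$.

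Put $\rho(v):=-v(\mc I_{\widetilde V})$. Locally on $Y$, the function $\sigma$ differs from a regular section of $r_0(P-c_0A)$ by a rational section that vanishes at the generic point of $\widetilde V$. At that point we also have $\mc I_{\widetilde V}=\mc I_V\mc O_Y$. Clearing denominators, we find $w\in H(b_0A)$, nonzero on $V$, such that $[w]:=\log|w|-b_0\MM\leq0$ satisfies
\begin{equation}\label{tube}
\rho\leq\delta-[w],\qquad\text{and}\qquad\tfrac1{r_0}\log|\sigma|\leq\phi-c_0\MM\ \text{ on }\{\rho\leq[w]\}.
\end{equation}

\emph{Step 2: sections that nearly attain the bound on $V$.}
Let $m$ be a large multiple of $\mu m_0$, put $l:=(1-1/\mu)m/m_0$, and let $Q$ be a large power of $p$. By \eqref{major}, $H(Q(mD+A))|_V$ is a subspace of $H^0(\widetilde V,QmP)$. By \eqref{m0}, $d+1$ times its codimension is less than $h^0(\widetilde V,(Qm/\mu)P)$. So there is a nonzero $h'\in H^0(\widetilde V,(Qm/\mu)P)$ such that every $s_i^{Ql}h'$ extends to some $F_i\in H(Q(mD+A))$.

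Choose a nonzero root $h'_\alpha$ with respect to the coordinates $z_1,\ldots,z_d$. Apply Lemma \ref{roots} on the normalization of $V$, whose section ring for $A$ is finite over that of $X$. It follows that $h'_\alpha$ extends to some $h\in H((b-1)A)$ with $b\leq Cm/\mu$. The roots $G_i:=(F_i)_{(\alpha,0)}$ lie in $H(mD+C_0A)$, and $G_i=s_i^lh$ on $V$.

By \eqref{major} we have $\log|G_i|\leq m\phi$. After increasing $b$, still with $b\leq Cm/\mu$, the difference $G_i-s_i^lh$ is a section of $m_0lP+bA$ that vanishes on $\widetilde V$. Thus
$$
\log|G_i-s_i^lh|\leq m_0l\phi+b\MM+\rho.
$$
Since $\max_i\log|s_i|=m_0\phi$ on $\{\rho<0\}$, we conclude that
\begin{equation}\label{lower}
m_0l\phi+\log|h|\leq m\phi_m\quad\text{on }\{\rho<\log|h|-b\MM\}.
\end{equation}

\emph{Step 3: gluing.}
Put $a:=[w]+\log|h|-b\MM\leq-\MM$ and $C_1:=(C_0+1)N'$. Consider the patches
\begin{align*}
U_0&:=\phi_m+\tfrac{C_0+1}{m}\psi&&\text{on }\mc V,\\
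U_1&:=\tfrac{1-1/\mu}{r_0}\log|\sigma|+\tfrac1m\log|h|+\tfrac{3C_1}{m}a+\tfrac{c_0}{2}\MM&&\text{on }\{\delta\leq3a\}.
\end{align*}
We take $\mu$, and then $m$, so large that $3C_1(b+b_0)/m\leq c_0/2$. Both functions are then convex. On the domain of $U_1$ we have
\begin{equation}\label{U1}
U_1\leq\phi_m+\tfrac{3C_1}{m}a-\tfrac{c_0}{4}\MM.
\end{equation}
Indeed, if $\delta<0$, then $\rho\leq\delta-a<a$, and we apply \eqref{tube} and \eqref{lower}. If $\delta=0$, then $a=\MM=0$, the center lies in $X^\circ\setminus V$, and $U_1\leq0=\phi_m$.

By \eqref{kahler} and \eqref{U1}, for large $m$ we have $U_1\leq U_0$ on $\{\delta=3a\}$. So Lemma \ref{glue} applies to the envelope $U$, and $D_U$ is nef. The same inequalities give $U\leq\lambda g-\MM/m$, where $\lambda:=1+(C_0+1)N/m$. Moreover $U(\ord_V)=0$.

Hence $E:=\lambda D-A/(2m)$ dominates the nef and big divisor $D_U+A/(2m)$, and there are $F\in H(rE)$ with $\ord_V(F)/r$ arbitrarily small. A function of order less than $Q$ along $V$ has a root that is nonzero on $V$. So $H(m'E+C_0A)$ does not vanish on $V$, for any $m'\geq1$. For $m'>2mC_0$ this contradicts $V\subseteq\bp(D)$.
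\end{proof}

The next statement contains Theorem \ref{main1}.

\begin{theorem}\label{smooththm}
Let $D$ be pseudoeffective, let $x\in X$ be a smooth point, and let $\nu$ be a monomial or infinitesimal valuation centered at $x$. Then $x\notin\bp(D)$ if and only if $\oklim_\nu(D)$ is full at the origin.
\end{theorem}

\begin{proof}
If $x\notin\bp(D)$, then $\Delta_\nu(D)$ contains the body of an ample $\Q$-divisor. In the infinitesimal case that body is full by Lemma \ref{jets}. In the monomial case it contains the origin and a segment of each axis.

For the converse, let $\nu$ first be monomial, and suppose that $\oklim_\nu(D)$ contains the simplex $\{\alpha\in\R^n_{\geq0}\mid\sum\alpha_i\leq\lambda\}$. Choose $A\not\ni x$ as above for the coordinates that define $\nu$, with $D$ supported on $A$. Since $\nu(F)=\min_\alpha(\alpha+Q\nu(F_\alpha))$, some root of $F$ has value $\lfloor\nu(F)/Q\rfloor$.

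Let $\beta\in\Z^n_{\geq0}$ satisfy $\sum\beta_i\leq\lambda m-n$. Approximate $\frac1m(\beta+(\frac12,\ldots,\frac12))$ by $\nu(F)/r$ with $F\in H(r(D+A/m))$. A root of $F^{\lfloor Qm/r\rfloor}$ is then an element of $H(mD+C_0A)$ of value $\beta$. These elements form a basis of $\mc O_{X,x}/\mf m_x^{\lfloor\lambda m\rfloor-n+1}$. Hence $\vol_{X|V}(D+tA)\geq\lambda^{\dim V}$ for all $t>0$ and all $V$ through $x$. By Theorem \ref{restvol}, $x\notin\bp(D)$.

Now let $\nu$ be infinitesimal. By Lemma \ref{jets} for an ample divisor, $C_\nu\cap\{\alpha_1\leq\lambda\}$ is bounded, so it lies in $\oklim_\nu(D)$ for some $\lambda>0$. Let $\mf q_m\subseteq\mc O_{X,x}$ be the ideal $\{\nu_1\geq\lambda m\}$. The image of a vector space in $\mc O_{X,x}/\mf q_m$ has dimension equal to the number of its values with $\nu_1<\lambda m$. Counting values as in \cite{LM}, we see that the image of $H(m(D+tA))$ has codimension $o(m^n)$.

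By Izumi's inequality (\cite{Re}), $\mf q_m\subseteq\mf m_x^{\lfloor\lambda'm\rfloor}$ for some $\lambda'>0$ independent of $t$ and $m$. So the image in $\mc O_{X,x}/\mf m_x^{\lfloor\lambda'm\rfloor}$ also has codimension $o(m^n)$. Let $\nu'$ be a monomial valuation whose order refines the total degree. The same count shows that $\Delta_{\nu'}(D+tA)$ contains the simplex of size $\lambda'$ for all $t>0$, and the first case applies.
\end{proof}

\section{A sequence of polynomials}\label{polysec}

We now begin the construction for Theorem \ref{main2}, and we assume that $\Bbbk\neq\overline{\F}_p$. Put $L:=60$, fix a power $c\geq4^{6L^2}$ of $p$, and set
$$
n_l:=c^{L^l}\quad(l\geq1),\qquad q:=c^{10},\qquad\kappa:=100q.
$$
Let $z=(w_0,w_1,y,s)$ be coordinates on $\A^4$, and put $f:=yw_1^2$ and $\mm:=\log^+\|(f,z)\|$. A polynomial $F\in\Bbbk[z]$ satisfies $\log|F|\leq(\deg F)\,\mm$.

\subsection{The polynomials}
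Let $F_0:=w_0$, $F_1:=w_1$ and $S_0:=s$. For $l\geq1$, writing $n=n_l$, we define
\begin{equation}\label{rec}
\begin{gathered}
B_l:=S_{l-1}-y^nF_{l-1}^{n^2},\qquad S_l:=B_l-y^{n^2+n}F_l^{n^2},\\
F_{l+1}:=F_{l-1}^{n^3}+y^nF_l^{n^2}B_l^{n-1}.
\end{gathered}
\end{equation}
Since $n$ is a power of $p$, we have
\begin{equation}\label{identity}
y^{n^2}F_{l+1}=S_{l-1}^n-S_lB_l^{n-1}.
\end{equation}
By induction, all terms in \eqref{rec} have degree at most $n_l^4$, and $F_{l-1},F_l,S_{l-1}$ have degree at most $n_l^{1/10}$. Define $m_0:=m_1:=1$ and $m_{l+1}:=n_l^3m_{l-1}$, and put
$$
\psi_l:=\tfrac1{m_l}\log^+|F_l|,\qquad\varphi_J:=\max(\psi_J,\psi_{J+1}).
$$
On $\{y=0\}$ we have $\varphi_J=\log^+\|(w_0,w_1)\|$.

We call a valuation \emph{$j$-good} if
$$
|f|>1,\qquad|s|\leq1,\qquad\log|S_l|\leq-n_l^4\mm\quad\text{for }1\leq l\leq j.
$$
Put $\delta_1:=3$ and $\delta_j:=3/n_{j-1}$ for $j\geq2$.

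\begin{lemma}\label{good}
We have $\varphi_J\leq\delta_1\mm$. If $j\leq J$, then $\varphi_J\leq\delta_j\mm$ at every $j$-good valuation.
\end{lemma}

\begin{proof}
From $\log^+|B_l|\leq n^2\log^+|F_{l-1}|+n\mm$ we get
$$
\log^+|F_{l+1}|\leq n^3\log^+|F_{l-1}|+(n+n^{21/10}+n^2)\mm.
$$
Hence $\psi_{l+1}\leq\psi_{l-1}+n_l^{-1/2}\mm$, which gives the first assertion.

At a $j$-good valuation we have $-\log|y|\leq2\mm$. For $l\leq j$, the right side of \eqref{identity} has absolute value at most $1$, so $\psi_{l+1}\leq2\mm/n_l$. For $j\geq2$ we use this for $l=j-1,j$, and the previous estimate for $l>j$.
\end{proof}

Let $K:=\Bbbk((\varpi))$ and $\mc O:=\Bbbk[[\varpi]]$.

\begin{lemma}\label{hull}
Let $G\in\Bbbk[z]$ with $G(0)\neq0$, and let $J\geq1$. There is a point of $K^4$ at which $|G|\geq1$, $\mm=\log|f|>0$, $\log\|(y,s)\|\leq-\mm/3$, and $\log|S_l|\leq-n_{l+1}\mm/6$ for all $l\leq J$.
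\end{lemma}

\begin{proof}
Let $Q$ be a large power of $p$, put $y=\varpi^Q$, and normalize $\log|y|=-1$. Start from $F_{J+1}=S_J=0$ and $F_J=y^{-J-1}t^Q$. For $l=J,\ldots,1$, solve \eqref{rec} successively for $B_l$, $F_{l-1}$ and $S_{l-1}$. This requires only $p$-power roots, so it gives a point $z(t)\in K[t]^4$, with $z(0)=(0,0,y,0)$. As $|G(z(0))|=1$, the Gauss norm of $G(z(t))$ is at least $1$. So $|G(z(t))|\geq1$ for some $t\in\Bbbk^*$.

For this $t$ we claim that $\log|F_l|=l+1$ and $\log|S_l|\leq-n_{l+1}/2$ for $0\leq l\leq J$. This holds for $l=J$, and we descend. If it holds from $l$ on, then $\log|B_l|=n^2l-n$ and
$$
\log|y^nF_l^{n^2}B_l^{n-1}|=n^3l>\log|F_{l+1}|.
$$
So $\log|F_{l-1}|=l$. By \eqref{identity},
$$
n\log|S_{l-1}|\leq\max(l+2-n^2,\ n^3l-n_{l+1}/2)\leq-n^2/2.
$$
This proves the claim. Finally $\log|w_0|=1$, $\log|w_1|=2$ and $\mm=\log|f|=3$.
\end{proof}

\subsection{A single recursion}
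Next we generate powers of all the $S_l$ by iterating one polynomial map. Powers of tuples are taken coordinatewise.

\begin{lemma}\label{machine}
There are tuples $\eta_j=(T_j,\gamma_j,\ldots)$ of elements of $\Bbbk[z]$, for $j\geq0$, a polynomial map $\Psi$ over $\F_p$ of degree at most $c^4$, and integers $2\leq i_1<i_2<\cdots$ with $i_l\leq5L^l$, such that the following hold.
\begin{enumerate}
\item[$(1)$] Each $\gamma_j$ is a constant. We put $\iota_j:=1/\gamma_j$ if $\gamma_j\neq0$, and $\iota_j:=0$ otherwise.
\item[$(2)$] $\eta_{j+1}=\Psi(z,\eta_j,\iota_j)^{cq}$ and $\deg\eta_j\leq q^j$.
\item[$(3)$] $T_{i_l}=S_l^{r_l}$ with $1\leq r_l\leq q^{i_l}/n_l^4$, and all other $T_j$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
We describe a program with finitely many registers, at first without the exponent $cq$. One register holds an element $\tau\in\Bbbk^*$ that is not a root of unity. A counter with value $\mu$ is stored as $\tau^\mu$. It can be reset, increased by one, or multiplied by $L$ by a polynomial assignment. To compare two counters we put the difference of their registers in the register $\gamma$, and the result is the bit $\gamma\iota\in\{0,1\}$.

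The program runs through stages $l=1,2,\ldots$, and keeps $L^l$ in a counter. Stage $l$ is as follows.
\begin{enumerate}
\item[(a)] Wait $L^l$ steps, and then copy $z$ into the data registers.
\item[(b)] For $k=1,\ldots,l$, keeping $L^k$ in a counter, carry out \eqref{rec} with $n=n_k$. A first loop of length $L^k$ takes $c$-th, $c^2$-th and $c^3$-th powers, and produces $y^n$, $y^{n^2}$, $F_{k-1}^{n^2}$, $F_k^{n^2}$ and $F_{k-1}^{n^3}$. Form $B_k$. A second loop of length $L^k$ repeats $H\mapsto H^cB_k^{c-1}$, starting from $H=1$, and produces $B_k^{n-1}$. Form $S_k$ and $F_{k+1}$.
\item[(c)] Copy $S_l$ into the register $T$. In the next step erase $T$ and all the data.
\end{enumerate}
Each pass through a loop is one step, and at most ten further steps are needed for each $k$ and for each stage. So the data of stage $l$ are copied after time $L^l$, are kept for at most $3L^l$ steps, and are erased before time $5L^l$.

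The current instruction is recorded by registers with values in $\{0,1\}$, one for each instruction. Multiply each assignment by its instruction bit and, where there is a comparison, by $\gamma\iota$ or $1-\gamma\iota$. The sum is one polynomial map $\Psi$ over $\F_p$, of degree at most $c^4$, that performs a step.

Now raise all registers to the power $cq$ after each step. The bits and the results of the comparisons do not change. At time $j$ in stage $l$, let $\mu$ be the number of steps since $z$ was copied. The data are replaced by their $(cq)^\mu$-th powers. Since $\mu\leq3L^l$ and $\mu\leq j-L^l$, we have $(cq)^\mu\leq q^j/n_l^7$. The original data have degree at most $n_l^4$, so (2) and (3) follow.
\end{proof}

\section{A singular variety}\label{varsec}

In this section we construct the affine part of the example and prove a maximum principle on it. Put
$$
h_j:=(f,z)^{q^j},\qquad\xi_j:=(h_j,\eta_j,\iota_j)\in\Bbbk[z]^M,
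$$
so that $\log\|\xi_j\|\leq q^j\mm$. For variables $\xi=(h,\eta,\iota)$ and $\xi'=(h',\eta',\iota')$, with $\eta=(T,\gamma,\ldots)$, let
$$
\Gamma(\xi,\xi'):=\big(h'-h^q,\ \ \eta'-\Psi(z,\eta,\iota)^{cq},\ \ T^q,\ \ (\gamma^2\iota-\gamma)^q,\ \ (\gamma\iota^2-\iota)^q\big).
$$
This tuple has degree at most $q^2/2$ in $(z,\xi,\xi')$. The only entry of $\Gamma(\xi_j,\xi_{j+1})$ that can be nonzero is $T_j^q$.

Take two blocks of variables $a=(a_0,\ldots,a_M)$ and $b=(b_0,\ldots,b_M)$. Put $\xi(a):=(a_1,\ldots,a_M)/a_0$, define $\xi(b)$ likewise, and let $\pi:=\|(a_0,b_0)\|$. Consider the inequalities
\begin{gather}
\|(a,b)\|^2\leq\pi,\label{H1}\\
|a_0|^{8q}\leq\pi\max(\pi,|a_1|)^{8q},\qquad|b_0|^{8q}\leq\pi\max(\pi,|b_1|)^{8q},\label{H2}\\
|a_0b_0|^{q^2}\,\|\Gamma(\xi(a),\xi(b))\|\,\|\Gamma(\xi(b),\xi(a))\|\leq\pi^{2q^2+2\kappa}.\label{H3}
\end{gather}
They amount to a finite list of inequalities $|G|\leq\|\mf a_G\|$. Here $G\in\Bbbk[z,a,b]$, and $\mf a_G$ is a tuple of nonconstant monomials in $(a,b)$ that includes powers of $a_0$ and $b_0$ of degree at most $3q^2$.

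Put $r:=12q^2$. For each $G$, let $\Theta_G$ be a form of degree $r$ whose coefficients are new variables, and let $u$ be the tuple of all these variables. The equations
\begin{equation}\label{forcing}
G^r=\Theta_G(\mf a_G)
\end{equation}
define a bundle of affine spaces over $\{(a_0,b_0)\neq0\}$. Let $X^\circ$ be the normalization of its closure in the affine space with coordinates $(z,a,b,u)$. By \eqref{forcing},
\begin{equation}\label{forced}
\text{the inequalities \eqref{H1}--\eqref{H3} hold at every valuation with }\|u\|\leq1.
\end{equation}

Let $X_0$ be the normalization of the projective closure for the coordinates $(f,z,a,b,u)$. Let $A$ be the ample divisor at infinity, so that $X^\circ=X_0\setminus A$. It corresponds to the function $\MM:=\log^+\|(f,z,a,b,u)\|\geq\mm$. Finally, let $\chi$ be the maximum of the five functions
\begin{gather*}
\log\|(y,s)\|+\mm/4,\qquad\log\|(a,b,u)\|+q\mm,\qquad\log\|a\|+q^2\mm,\\
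-\log|b_0|-5q\mm,\qquad\log\|b-b_0(1,\xi_1)\|+q^3\mm.
\end{gather*}

\begin{proposition}\label{maxprin}
There is a point $x\in X^\circ$ over the origin with the following property. If $F\in\mc O(X^\circ)$ and $F(x)\neq0$, then there is a $K$-point of $X^\circ$ at which $|F|\geq1$, $\MM>0$ and $\chi\leq-\MM/12$.
\end{proposition}

\begin{proof}
\emph{Step 1: the point $x$.}
Substitute $b=0$ and $a=(\tau^4,\tau^3,\tau^3\zeta)$, where $\tau\in\A^1$ and $\zeta\in\A^{M-1}$. Then each $G$ is $\tau$ times a polynomial multiple of an entry of $\mf a_G$. So \eqref{forcing} has a polynomial solution $u$ divisible by $\tau^r$.

The resulting morphism from the $(z,\tau,\zeta)$-space lifts to the normalization $X^\circ$. For $\tau=0$ and fixed $z$ its image is finite, and hence independent of $\zeta$. This defines $\sigma:\A^4\to X^\circ$, and we put $x:=\sigma(0)$. The pullback of $F$ has the form $F(\sigma(z))+\tau F'(z,\tau,\zeta)$.

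Fix an even $N\geq2$ with $q^N>\deg F'$. Apply Lemma \ref{hull} to $F\circ\sigma$, with $i_J\geq N$. From now on $z\in K^4$ is the resulting point, and we normalize $\mm=1$. The first coordinate $f^{q^j}$ of $\xi_j$ has the largest absolute value, and $\log\|\xi_j\|=q^j$. Since $n_{l+1}/6\geq q^{5L^l+2}$, we also have
\begin{equation}\label{Tsmall}
\log|T_j|\leq-q^{j+2}\quad\text{for }j<N.
\end{equation}

Write $a^{(j)}=a$ for even $j$ and $a^{(j)}=b$ for odd $j$. We say that a $K$-point of $X^\circ$ over $z$ has \emph{level $j$} if the coefficients of each $\Theta_G$ are bounded by $\|\mf a_G\|$, and
$$
a^{(j)}=t(1,\xi_j)+\epsilon,\quad\log|t|=-4q^j,\quad\log\|\epsilon\|\leq-3q^{j+2},\quad\log\|a^{(j+1)}\|\leq-3q^{j+1}.
$$
Taking $\tau=f^{-q^N}$ and a suitable $\zeta\in\mc O^{M-1}$ above, we obtain a point of level $N$. There $|\tau F'|<1$, so $|F|\geq1$. A point of level $1$ satisfies $\MM=1$ and $\chi\leq-1/12$. It therefore suffices to pass from a point of level $j+1$ to a point of level $j$ without decreasing $|F|$.

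\emph{Step 2: a disc.}
By symmetry, let $j$ be even. Denote the blocks of the given point of level $j+1$ by $(\epsilon,b)$. Keep $b$ fixed and put
$$
a=\epsilon+t(1,\xi_j),\qquad\log|t|\leq-4q^j,
$$
with $t$ in any valued extension of $K$. Then $\pi=\max(|t|,|b_0|)$ and $4q^j\leq-\log\pi\leq4q^{j+1}$. We claim that for each $G$
\begin{equation}\label{inner}
|G|\leq\pi^{1/2}\|\mf a_G\|,\qquad\text{and hence}\qquad|G|^r\leq\|\mf a_G\|^{r+2}.
\end{equation}
For \eqref{H1}, note that $\|(a,b)\|\leq\pi^{3/4}$. For \eqref{H2}, we have $\|\epsilon\|\leq\pi^2$ and $\log|t|\leq\log\max(|a_1|,\|\epsilon\|)-q^j$. Thus $|a_0|\leq\pi^{1/(4q)}\max(\pi,|a_1|)$, and the same holds for $b$.

For \eqref{H3}, suppose first that $\log|t|\geq-q^{j+2}$. Then
$$
\log\|\xi(a)-\xi_j\|\leq-2q^{j+2}+q^j,\qquad\log\|\xi(b)-\xi_{j+1}\|\leq-2q^{j+3}.
$$
Replacing $\xi_j$ by $\xi(a)$ changes any polynomial of degree at most $q$ by at most $\exp(-q^{j+2})$. The tuple $\Gamma(\xi,\xi')$ involves $\xi$ only through $q$-th and $cq$-th powers of such polynomials. With \eqref{Tsmall}, this gives $\log\|\Gamma(\xi(a),\xi(b))\|\leq-q^{j+3}$. The degree bound gives $\log\|\Gamma(\xi(b),\xi(a))\|\leq q^{j+3}/2$. So the product of the two norms is at most $\pi^{q^2/8}\leq\pi^{2\kappa+1}$.

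If instead $\log|t|\leq-q^{j+2}$, then $\|a\|\leq\pi^4$ and $\|z\|\leq\pi^{-1}$. Each $G$ in \eqref{H3} is homogeneous of degree $q^2$ in $a$ and has degree at most $q^2$ in $z$. So $|G|\leq\pi^{3q^2}$. This proves \eqref{inner}.

\emph{Step 3: lifting the disc.}
Rescale $t$ so that the disc is $|t|\leq1$. The ideal of $\mc O[t]$ generated by $\mf a_G$ contains a power of $\varpi$. By \eqref{inner} and the valuative criterion, $G^r$ lies in the integral closure of its $(r+2)$-th power. The Brian\c con--Skoda theorem of Lipman and Sathaye \cite{LS} states that $\overline{I^{r+2}}\subseteq I^{r+1}$ for an ideal $I$ in a regular ring of dimension two. So \eqref{forcing} has a solution $\Theta_G(t)$ with coefficients in the ideal $\mf a_G\mc O[t]$.

We can prescribe its value at $t=0$. Write $\mf a_G=(\mf a_i)$ with $|\mf a_1(0)|$ maximal. The difference between $\Theta_G(0)$ and the form of the given point has coefficients in $\mf a_1(0)\mc O$ and vanishes at $\mf a_G(0)$. So it equals $\sum_i(\mf a_1(0)Y_i-\mf a_i(0)Y_1)E_i(Y)$ for some forms $E_i$ over $\mc O$. Subtract from $\Theta_G(t)$ the same expression with $\mf a_G(t)$ in place of $\mf a_G(0)$.

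We have lifted the disc to a $K[t]$-point of $X^\circ$ that passes through the given point at $t=0$. The Gauss norm of the pullback of $F$ is at least its absolute value at $t=0$. It is attained at some $t\in\Bbbk^*$, and this is a point of level $j$.
\end{proof}

\section{An auxiliary nef divisor}\label{nefsec}

Here we construct a nef divisor that detects the valuations that are not good. We keep the notation $a^{(j)}$ and put $d:=-\log\pi$.

We call a PL function \emph{tame} if it is obtained by maxima and rational linear combinations from $\MM$ and the functions $\max(\log|F|,-C\MM)$, where $F\in\mc O(X^\circ)$ and $C\geq0$ is an integer. Adding $C\MM$ to such a function gives the function of a linear system without base points in $X^\circ$. So the divisor of a tame function is supported at infinity, and lives on a normal projective model of $X_0$ that is isomorphic over $X^\circ$. Inequalities between tame functions, and inequalities $\log|F|\leq\psi$ with $\psi$ tame, therefore remain valid at the $K$-points of $X^\circ$.

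\begin{proposition}\label{Wprop}
For each $N\geq2$ there is a tame function $W$ with the following properties.
\begin{enumerate}
\item[$(1)$] $\log^+\|(y,s,a,b,u)\|\leq W\leq C\MM$ with $C$ independent of $N$, and $W=0$ on $\{\chi<0\}$.
\item[$(2)$] $W$ is supported at every point. If $\epsilon\leq1/4$ is rational and $0<2\epsilon\mm(v)\leq W(v)$, then $W-\epsilon\mm$ is supported at $v$.
\item[$(3)$] Put $d_l:=9q^{i_l+1}$. Let $l\leq l'$ and $i_{l'}<N$. At a valuation that is not $l$-good and satisfies $d_l\mm\leq d\leq d_{l'}\mm$, we have $W\geq4^{-i_{l'}-1}\mm$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\theta:=1/4$ and
$$
\mc H_j:=\{|a_0^{(j)}|=\pi\},\qquad\mc D_j:=\{d\geq9q^j\mm\}\cup\big(\mc H_j\cap\{d\geq9q^{j-1}\mm\}\big)\quad(j\geq2).
$$
Let $\mc D_0:=\mc D_1:=\mc V$. Writing $\xi(a^{(j)})=(h,\eta,\iota)$, we put
$$
\ell_j:=q^{-j}\log\|h-h_j\|\ \leq\ \lambda_j:=q^{-j}\log\|(h-h_j,\eta-\eta_j)\|.
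$$
Let $W$ be the envelope of the following patches:
\begin{align*}
O&:=\max\big(0,\ \log\|(y,s)\|+\mm/4,\ \kappa\log\|(a,b,u)\|+\kappa q\mm\big)&&\text{on }\mc V,\\
P_j&:=\theta^j\big(\lambda_j+q^{-j}\log|a_0^{(j)}|+\kappa\mm\big)&&\text{on }\mc D_j,\\
Q_j&:=\theta^j\big(q^{1-j}\log|T_{j-1}|+\kappa\mm/2\big)&&\text{on }\mc D_j,\\
R_{ij}&:=\theta^{i+2}\big(\ell_j-q^{-i}d+2\kappa\mm\big)&&\text{on }\mc H_j\cap\{\ell_j\leq0\}.
\end{align*}
Here $0\leq j\leq N$, and $Q_j$ occurs only when $j-1$ is one of the $i_l$. For $R_{ij}$ we require $0\leq i<N$ and $j\leq i+1$. All these functions are convex. On their domains we have
\begin{equation}\label{upper}
\begin{gathered}
P_j\leq\theta^j(\kappa+1)\mm+\log^+\|(a,b)\|,\qquad Q_j\leq\theta^j(\kappa/2+1)\mm,\\
R_{ij}\leq2\kappa\theta^{i+2}\mm+\log^+\|(a,b)\|.
\end{gathered}
\end{equation}
This gives the bounds in (1).

If $\chi<0$, then $\mm>0$, $|b_0|>|a_0|$, $d<5q\mm$, $O=0$ and $P_0,P_1<0$. Also $\ell_1<-2\kappa\mm$, and $\ell_j>0$ for odd $j\geq3$. Hence $W=0$, which completes (1).

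\emph{Step 1: consequences of the equations.}
If $\|(a,b,u)\|\geq1$ or $\mm=0$, then $W=O$ by \eqref{upper}. In Steps 1--3 we therefore consider a valuation $v$ with $\|(a,b,u)\|<1$, and we rescale it so that $\mm=1$. By \eqref{forced}, on $\mc H_j$ the tuple $\xi(a^{(j)})=(h,\eta,\iota)$ and its first coordinate $h^*$ satisfy
$$
d/(8q)\leq\log|h^*|\leq\log\|\xi(a^{(j)})\|\leq d/2.
$$
Since $\log\|h_j\|=q^j$, we get
\begin{equation}\label{window}
2q^j\leq d\leq8q^{j+1}\quad\text{and}\quad|f|>1\qquad\text{on }\mc H_j\cap\{\ell_j\leq0\}.
\end{equation}

Suppose now that $|a_0|=|b_0|$ and $\ell_j\leq0$. Put $\xi:=\xi(a^{(j)})$ and $\xi':=\xi(a^{(j+1)})$. By \eqref{H3}, one of the following holds.
\begin{enumerate}
\item[(I)] $\log\|\Gamma(\xi,\xi')\|\leq-\kappa d$. Then $\ell_{j+1}\leq0$, so $d\geq2q^{j+1}$.
\item[(II)] $\log\|\Gamma(\xi',\xi)\|\leq-\kappa d$. Then $\log\|h'\|\leq q^{j-1}$, so $d\leq8q^j$.
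\end{enumerate}
We claim that if (I) holds and $\lambda_j\leq-\kappa/2$, then
\begin{equation}\label{step}
\lambda_{j+1}\leq\max(\ell_j,-2\kappa)\qquad\text{and}\qquad\log|T_j|\leq-\kappa q^j/2.
\end{equation}
Indeed, put $\epsilon_0:=\exp(-\kappa q^j/2)$. The three quantities $T$, $\gamma^2\iota-\gamma$ and $\gamma\iota^2-\iota$ have absolute value at most $\epsilon_0$. As $\|\eta-\eta_j\|\leq\epsilon_0$, we get $|T_j|\leq\epsilon_0$.

If $\gamma_j\neq0$, then $|\gamma|=1$ and $|\iota-\iota_j|\leq\epsilon_0$. If $\gamma_j=0$, then $|\gamma\iota|<1$ because $\log|\iota|\leq4q^{j+1}$, and again $|\iota-\iota_j|=|\gamma\iota^2-\iota|\leq\epsilon_0$. Since $\deg\Psi\leq q$, it follows that
$$
\log\|\Psi(z,\eta,\iota)-\Psi(z,\eta_j,\iota_j)\|\leq-49q^{j+1}.
$$
Taking $cq$-th powers gives $\log\|\eta'-\eta_{j+1}\|\leq-2\kappa q^{j+1}$. Finally
\begin{equation}\label{clock}
h'-h_{j+1}=(h'-h^q)+(h-h_j)^q,
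\end{equation}
and \eqref{step} follows.

\emph{Step 2: the patches $P_j$ and $Q_j$.}
Suppose that $W(v)>O(v)$ and that $W(v)$ is attained by $P_j$ or $Q_j$. In particular $0<W\leq\theta^j(\kappa+1)$. We show that $\mc D_j$ contains a neighborhood of $v$. Otherwise $j\geq2$, and there are two cases.

In the first case, $v\in\mc H_j=\mc H_{j-2}$ and $d=9q^{j-1}$. Then $v\in\mc D_{j-2}$, and $\ell_{j-2}>0$ by \eqref{window}. So $P_{j-2}\geq\theta^{j-2}(\kappa-9q)>W$, which is absurd.

In the second case, $v\in\mc H_{j-1}$ and $9q^{j-1}\leq d\leq9q^j$, and either $d=9q^j$ or $|a_0|=|b_0|$. Then $v\in\mc D_{j-1}$ and
\begin{equation}\label{prev}
W\geq P_{j-1}\geq\theta^{j-1}(\lambda_{j-1}+\kappa-9q).
\end{equation}
This forces $\lambda_{j-1}\leq-\kappa/2$. By \eqref{window} we have $d\leq8q^j$, so $|a_0|=|b_0|$. Alternative (II) for the index $j-1$ is excluded by $d\geq9q^{j-1}$. Hence \eqref{step} holds for that index.

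It gives $Q_j\leq0$, so $0<W=P_j\leq\theta^j\beta$, where $\beta:=\ell_{j-1}+\kappa$. If $\beta>12q$, this contradicts \eqref{prev}. If $\beta\leq12q$, it contradicts
$$
W\geq R_{j-1,j-1}\geq\theta^{j+1}(\kappa-9q)>12q\,\theta^j.
$$

\emph{Step 3: the patches $R_{ij}$.}
Suppose that $W(v)>O(v)$ and that $W(v)$ is attained by $R_{ij}$. Then $\ell_j>-2\kappa$ and $d<2\kappa q^i$. From $\kappa(q-d)\leq O<2\kappa$ we get $d>8$. We also have $\ell_j<0$. For $v\in\mc D_j$ by \eqref{window}, and $\ell_j=0$ would give
$$
P_j\geq\theta^{i+1}(\kappa-8q)>2\kappa\theta^{i+2}\geq W.
$$

We show that $R_{ij}\leq W$ on a neighborhood of $v$. This is clear if $|a_0|\neq|b_0|$, so let $|a_0|=|b_0|$.

In case (I), the inequalities $2q^{j+1}\leq d<2\kappa q^i$ give $j\leq i$, so $R_{i,j+1}$ is one of our patches. Moreover $\|h'-h^q\|<\|h-h_j\|^q<1$ at $v$. On the neighborhood defined by these inequalities, \eqref{clock} gives $\ell_{j+1}=\ell_j<0$. So $R_{i,j+1}=R_{ij}$ there, and the two domains cover the neighborhood.

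In case (II), we have $j\geq1$ because $d>8$, and $\|h-h'^q\|<\|h-h_j\|<1$ at $v$. On the corresponding neighborhood $\ell_{j-1}=\ell_j$, and we conclude in the same way with $R_{i,j-1}$.

\emph{Step 4: conclusion.}
At every point, $W$ is supported by one of the listed functions. So $W$ is PL by Lemma \ref{glue}. At a point with $W>0$, the supporting function is a convex function plus a displayed multiple of $\mm$. The coefficient is at least $1/4$ for the nonzero terms of $O$. For the other patches it is at least $W/(2\mm)$, by \eqref{upper}. This proves (2).

To see that $W$ is tame, write all functions and domains in terms of the $\log|F|$ with $F\in\mc O(X^\circ)$. Replace each of these by $\max(\log|F|,-C'\MM)$, where $C'>3\kappa q^N$. This does not change $O$, the domains $\mc D_j$, or the positive parts of $P_j$ and $Q_j$. Before or after the replacement, $R_{ij}$ can be positive on its domain only where $d<2\kappa q^i\mm$. There the replacement changes $\ell_j$ only if both versions of $R_{ij}$ are negative. So the envelope is unchanged, and it is tame by the formula in Lemma \ref{glue}.

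For (3), we have $W\geq O\geq\mm/4$ unless $|s|\leq1$ and $\|(a,b,u)\|<1$. Assume these inequalities, and let $\mm=1$. If $\log|S_k|>-n_k^4$ for some $k\leq l$, then $\log|T_{i_k}|\geq-q^{i_k}$ by Lemma \ref{machine}. Hence $W\geq Q_{i_k+1}\geq\theta^{i_k+1}$.

Otherwise $|f|\leq1$. Take the least $j\geq0$ with $v\in\mc H_j$ and $d\leq9q^{j+1}$. Then $j\leq i_{l'}+1$ and $v\in\mc D_j$. By \eqref{window} we have $\ell_j>0$, so $W\geq P_j\geq\theta^j(\kappa-9q)$.
\end{proof}

\section{Augmented base loci at singular points}\label{singsec}

We can now assemble the example. Multiplying the divisor below by a positive integer gives Theorem \ref{main2} and Corollary \ref{maincor}.

\begin{theorem}\label{singthm}
Let $x\in X^\circ$ be the point of Proposition \ref{maxprin}. There are a normal projective variety $X\supseteq X^\circ$ and a big $\Q$-divisor $D$ on $X$ with $x\in\bp(D)$, such that $D+tH$ separates jets at rate $1/2$ at $x$ for all ample $\Q$-divisors $H$ and all rational $t>0$. For every infinitesimal valuation $\nu$ centered at $x$ we have
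$$
\Delta_\nu(D)\cap\{\alpha_1\leq\tfrac12\}=C_\nu\cap\{\alpha_1\leq\tfrac12\}.
$$
\end{theorem}

\begin{proof}
\emph{Step 1: a sequence of nef divisors.}
Since $i_{j+1}\leq5L^{j+1}$ and $c\geq4^{6L^2}$, there is an integer $\Lambda\geq12$ with
$$
\Lambda\,4^{-i_{j+1}-1}\geq2^{j+1}\delta_j\quad\text{for all }j\geq1.
$$
Fix $J\geq2$, take $W$ from Proposition \ref{Wprop} with $N=i_J+1$, and put $W':=\Lambda W$. Let $U_J$ be the envelope of $2W'$ on $\mc V$ and the patches
$$
E_j:=\varphi_J+(1+2^{-j})W'-\delta_j\mm\quad\text{on }\{d\geq d_j\mm\},\qquad1\leq j\leq J.
$$
We claim that $U_J+\delta_J\mm$ is supported at every point $v$. This is clear if $U_J(v)=2W'(v)$. Otherwise let $j$ be the largest index whose patch attains $U_J(v)$. Then $\varphi_J>\delta_j\mm$ at $v$. By Lemma \ref{good}, we have $j\geq2$ and $\mm>0$, and $v$ is not $j$-good.

If $d=d_j\mm$, then Proposition \ref{Wprop}(3) gives $W'\geq2^j\delta_{j-1}\mm$. This implies $E_{j-1}>E_j$, a contradiction. So $d>d_j\mm$, and it suffices to show that $E_j+\delta_J\mm$ is supported at $v$. This is clear for $j=J$.

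For $j<J$ we have $W'\geq2\delta_j\mm$ at $v$. Indeed, if $d\leq d_{j+1}\mm$, this follows from Proposition \ref{Wprop}(3). Otherwise $E_j>E_{j+1}$, that is, $2^{-j-1}W'>(\delta_j-\delta_{j+1})\mm\geq\delta_j\mm/2$. By Proposition \ref{Wprop}(2), $W'-\delta_j\mm$ is supported at $v$. The claim follows.

By Lemma \ref{glue}, the divisor $N_J$ of $U_J+\delta_J\mm$ is nef. Replacing $d$ by $\min(d,C'\MM)$, with $C'>d_J$, does not change the envelope. So $U_J$ is tame. We also have $U_J\leq C\MM$ with $C$ an integer independent of $J$. On $\{\chi<0\}$ we have $W=0$ and $d<5q\mm<d_1\mm$, so $U_J=0$ there.

\emph{Step 2: the divisor $D$.}
Put
$$
g:=C\min\big(\MM,\ \max(0,\MM+12\chi)\big).
$$
Truncating the logarithms in $\chi$ at a large negative multiple of $\MM$ does not change $g$, so $g$ is tame. Let $X\to X_0$ be a model that is isomorphic over $X^\circ$ and carries $D:=D_g$. We have $g\geq0$ everywhere and $g=C\MM$ on $\{\chi\geq0\}$. Hence $U_J\leq g$, and
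\begin{equation}\label{dominate}
N_J\leq D+\delta_JA\quad\text{for all }J.
\end{equation}

Suppose that $x\notin\bp(D)$. Then $x\notin\SB(D-\epsilon A)$ for some rational $\epsilon>0$. So there is $F\in\mc O(X^\circ)$ with $F(x)\neq0$ and $\log|F|\leq m(g-\epsilon\MM)$ for some $m>0$. At the point given by Proposition \ref{maxprin} we have $g=0$, $\MM>0$ and $|F|\geq1$. This is a contradiction, so $x\in\bp(D)$.

\emph{Step 3: separation of jets.}
Let $N_J$ live on a model $Y\to X$ that is isomorphic over $X^\circ$. We show that $N_J\cdot Z\geq\mult_xZ$ for every irreducible curve $Z\subseteq Y$ through $x$. The left side is the sum of the values of $U_J+\delta_J\mm$ at the places of $Z$ at infinity. These places are $K$-points of $X^\circ$.

If one of the coordinates $y,s,a,b,u$ is nonzero on $Z$, call it $G$. Then $U_J\geq\log^+|G|$ by Proposition \ref{Wprop}(1). Otherwise let $G$ be one of $w_0,w_1$ that is nonzero on $Z$. In this case $\min(d,C'\MM)\geq d_J\mm$ at the places of $Z$, so the formula in Lemma \ref{glue} gives
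$$
U_J+\delta_J\mm\geq\varphi_J=\log^+\|(w_0,w_1)\|\geq\log^+|G|
$$
at these places. In both cases $N_J\cdot Z$ is at least the number of poles of $G|_Z$. Since $G(x)=0$, this number is at least $\mult_xZ$.

Fix $t>0$ and choose $J$ with $\delta_J<t$. By the construction of models for tame functions, we may assume that $Y$ has an ample divisor supported at infinity. Add a small multiple of it to $N_J$. By \eqref{dominate}, we get an ample $\Q$-divisor $N'\leq D+tA$, supported at infinity, with $N'\cdot Z\geq\mult_xZ$ for all $Z$.

Let $E$ be the exceptional Cartier divisor of the blow-up of $\mf m_x$. Then $N'-E$ is nef, so $N'-E/2$ is ample. By Serre vanishing, $H^1(Y,\mf m_x^{m/2}(mN'))=0$ for large and divisible $m$. Hence $D+tA$ separates jets at rate $1/2$ for every $t>0$. The same then holds for $D+tH$.

In particular $\vol(D)\geq2^{-\dim X}$, so $D$ is big. The last assertion follows from Lemma \ref{jets}, because $\Delta_\nu(D)=\bigcap_{t>0}\Delta_\nu(D+tH)$.
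\end{proof}

\begin{corollary}\label{singcor}
Let $V$ be an irreducible component of $\bp(D)$ through $x$. For all rational $t>0$ we have $\eps(||D+tH||;x)\geq1/2$ and $\vol_{X|V}(D+tH)\geq2^{-\dim V}$. Thus the moving Seshadri constant at $x$ is discontinuous at $D$, and Theorem \ref{restvol} fails for a component contained in the singular locus.
\end{corollary}

\begin{proof}
Since $x\notin\SB(D+tH/2)$, we have $x\notin\bp(D+tH)$. Both bounds now follow from the separation of jets. On the other hand $\eps(||D||;x)=0$, because $x\in\bp(D)$. The component $V$ lies in the singular locus by Theorem \ref{restvol}.
\end{proof}

\end{document}
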